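\documentclass[a4paper,aps,prd,11pt,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\begin{document}

\title{Dymnikova black hole from a cubic action with second-order field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $D$-dimensional Dymnikova black hole solves the spherically symmetric equations of quasi-topological gravity with a nonanalytic characteristic function \cite{KZ}. The actions since proposed for it are designed for spherical symmetry and contain ratios of curvature invariants. We show that, for any smooth characteristic function and any $D\geq5$, the infinite tower of corrections can be replaced by an explicit action that is cubic in the curvature and contains one auxiliary scalar. For $D\geq6$ only Lovelock densities appear, so the field equations are of second order on every background. On the Dymnikova solution the scalar is a simple root of a cubic equation, and its elimination gives a purely metric Lagrangian in closed form. This Lagrangian has a completion that is smooth also at zero curvature and obeys the Birkhoff theorem. For $D\geq6$ we derive the master equations for the tensor, vector and scalar gravitational perturbations. We prove that the exterior is linearly stable for all $\ell\geq2$ when the horizon radius and the coupling satisfy $r_0^2\geq(D+11)\alpha$.
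\end{abstract}

\maketitle

\section{Introduction}

An infinite series of higher-curvature terms can remove the Schwarzschild singularity in $D\geq5$ dimensions without any matter \cite{BCH}. The terms are the quasi-topological densities \cite{Oliva,Myers,AllOrders}, whose spherically symmetric dynamics is of second order and is encoded in a single function $h(\psi)$ \cite{Collapse}. Konoplya and Zhidenko \cite{KZ} found the function $h$ that produces the Dymnikova metric \cite{Dymnikova}. It is not the sum of a power series, and they left open whether a corresponding action exists.

Nonpolynomial theories \cite{Colleaux,NPQT} gave a first answer. The Dymnikova metric was obtained in this way by Borissova and Carballo-Rubio for $D=4$ \cite{BC} and by Borissova for general $D$ \cite{Borissova}. There a two-dimensional action is lifted by means of ratios of curvature invariants, which causes difficulties once the symmetry is relaxed. The ratios of \cite{BC} take the form $0/0$ on the black holes themselves \cite{Liu}. The four-dimensional densities tested in \cite{Pastor} are not smooth on isotropic cosmologies and have fourth-order equations on anisotropic ones. The polynomial towers are also of fourth order on general backgrounds, and their known ghost-free completion has infinitely many derivatives \cite{Nonlocal}.

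The work closest to ours is that of Liu and Liu \cite{Liu}. For the four-dimensional Hayward black hole they used an action linear in the Ricci and Gauss-Bonnet scalars, with coefficients depending on the sectional curvature of a distinguished two-plane. They obtained second-order master equations on that background and found numerically that the fundamental modes decay.

One may then ask whether these black holes, with arbitrary mass, belong to a local theory whose equations are of second order on \emph{all} backgrounds, and whether their gravitational stability can be proved. We construct such a theory for $D\geq6$ and prove stability above an explicit size. To our knowledge, neither has been done for any of the regular black holes of \cite{BCH,KZ}. The theory is of the $f$(Lovelock) type \cite{fLovelock}. The idea of recovering a curvature component as a root of a polynomial built from Lovelock densities has a cosmological precedent in Gao's models \cite{Gao}. Our treatment of perturbations follows the approach developed for the Einstein \cite{KI,IK} and Lovelock \cite{TS} theories.

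Section~\ref{sec:action} presents the action and its black-hole solution. In Section~\ref{sec:discussion} we discuss its behavior at zero and at limiting curvature and construct the smooth completion. The master equations are derived in Section~\ref{sec:perturbations}, and stability is proved in Section~\ref{sec:stability}. The Conclusions list the results and their limitations.

\section{Generalized Dymnikova solution from a cubic action}\label{sec:action}

We write $n=D-2$ and $D_k=D!/(D-k)!$. Primes on $h$ and $\Phi$ denote derivatives with respect to their argument, and all other primes denote $d/dr$. A general spherically symmetric metric is
\begin{equation}\label{metric}
ds^2=\gamma_{ab}dx^adx^b+r^2d\Omega_n^2,\qquad \psi\equiv\frac{1-\nabla_ar\nabla^ar}{r^2},
\end{equation}
where $a,b$ are two-dimensional indices. Angular indices are $i,j,k$. The Dymnikova black hole has $\gamma_{ab}dx^adx^b=-fdt^2+dr^2/f$, with
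\begin{equation}\label{Dym}
f=1-r^2\psi,\qquad \psi=\frac{1-e^{-x}}{\alpha x},\qquad x\equiv\frac{r^{n+1}}{\alpha\mu}.
\end{equation}
Here $\alpha>0$ is the coupling and $\mu>0$ is the mass parameter. The characteristic function of \cite{KZ} is given parametrically by $h(\psi)=1/(\alpha x)$. It is analytic for $0<\psi<1/\alpha$, and
\begin{equation}\label{hprime}
h'=\frac{1}{1-(1+x)e^{-x}}>1,\qquad \epsilon\equiv-x\frac{d\ln h'}{dx}=\frac{x^2}{e^x-1-x}.
\end{equation}
The difference $h-\psi=e^{-x}/(\alpha x)$ is flat at $\psi=0$, meaning that it vanishes there with all its derivatives.

For $2k\leq D$ we normalize the Lovelock densities \cite{Lovelock} as
\begin{equation}
z_k=\frac{L_k}{D_{2k}},\qquad L_k=\frac1{2^k}\delta^{\mu_1\dots\mu_{2k}}_{\nu_1\dots\nu_{2k}}R^{\nu_1\nu_2}_{\mu_1\mu_2}\cdots R^{\nu_{2k-1}\nu_{2k}}_{\mu_{2k-1}\mu_{2k}},\qquad z_0=1,
\end{equation}
and define
\begin{equation}
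m_k(\phi)=\sum_{j=0}^k\binom kj(-\phi)^{k-j}z_j .
\end{equation}
By the contraction rule for the Kronecker symbol, $m_k(\phi)$ is $z_k$ evaluated on the shifted curvature $R^{\mu\nu}_{\rho\sigma}-\phi\,\delta^{\mu\nu}_{\rho\sigma}$.

For the metric (\ref{metric}), the tensor $N^{\mu\nu}_{\rho\sigma}=R^{\mu\nu}_{\rho\sigma}-\psi\,\delta^{\mu\nu}_{\rho\sigma}$ has only the components
\begin{equation}\label{N}
N^{ab}_{cd}=v\,\delta^{ab}_{cd},\quad N^{ai}_{bj}=U^a_b\delta^i_j,\qquad v=\frac{R_\gamma}2-\psi,\quad U_{ab}=-\frac{\nabla_a\nabla_br}{r}-\psi\gamma_{ab}.
\end{equation}
Each of them carries an upper two-dimensional index, and three such indices cannot be antisymmetrized. Therefore
\begin{equation}\label{moments}
\bar m_1\equiv m_1(\psi)=\frac{2(v+nU^a_a)}{D_2},\qquad \bar m_2\equiv m_2(\psi)=\frac{8\det U^a_b}{D_2},\qquad m_k(\psi)=0\quad(k\geq3).
\end{equation}
Equivalently,
\begin{equation}\label{zk}
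z_k=\langle s^k\rangle,\qquad \langle F(s)\rangle\equiv\left(F+\bar m_1\frac{dF}{ds}+\frac{\bar m_2}2\frac{d^2F}{ds^2}\right)_{s=\psi}.
\end{equation}

We use two known facts about quasi-topological gravity \cite{AllOrders,Collapse}. First, for $D\geq5$ and every $k$ there is a polynomial curvature invariant $z_k={\cal Z}_k/D_2$ that obeys (\ref{zk}) on all metrics (\ref{metric}). We take it as the definition of $z_k$ when $2k>D$. For $D=5$, in terms of the Weyl tensor $W$ and the traceless Ricci tensor $Z$,
\begin{eqnarray}\nonumber
z_3&=&3z_1z_2-2z_1^3+\tfrac7{480}W^{\mu\nu}_{\rho\sigma}W^{\rho\sigma}_{\tau\omega}W^{\tau\omega}_{\mu\nu}-\tfrac1{15}W_{\mu\rho\sigma\tau}W^{\nu\rho\sigma\tau}Z^\mu_\nu\\
&&+\tfrac1{45}W^{\mu\rho}_{\nu\sigma}Z^\nu_\mu Z^\sigma_\rho+\tfrac4{405}Z^\mu_\nu Z^\nu_\rho Z^\rho_\mu .
\end{eqnarray}
Second, for a polynomial $\Phi$ the variation of $\int\sqrt{-\gamma}\,r^n\langle\Phi\rangle$ with respect to $\gamma_{ab}$ is $-\int\sqrt{-\gamma}\,r^n{\cal E}^{ab}\delta\gamma_{ab}$, where
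\begin{equation}\label{Eab}
{\cal E}_{ab}=nh'(\psi)\left(U_{ab}-\gamma_{ab}U^c_c\right)-\frac{n(n+1)}2h(\psi)\gamma_{ab}
\end{equation}
and
\begin{equation}\label{ode}
D_3\,h(\psi)=D\,\Phi(\psi)-2\psi\,\Phi'(\psi).
\end{equation}
This identity is linear in $\Phi$ and involves finitely many derivatives of $\Phi$ at a point. It thus holds for every smooth $\Phi$.

Given $h$, let $\Phi$ solve (\ref{ode}). For the Dymnikova function we choose
\begin{equation}\label{Phi}
\Phi(\phi)=D_2\,\phi-\frac{D_3}2\,\phi^{D/2}\int_0^\phi\frac{h(s)-s}{s^{D/2+1}}\,ds,
\end{equation}
so that $\Phi-D_2\phi$ is flat at $\phi=0$. Our action is
\begin{equation}\label{action}
I=\frac1{16\pi G}\int d^Dx\sqrt{-g}\,{\cal L},\qquad {\cal L}=\sum_{k=0}^3\frac{\Phi^{(k)}(\phi)}{k!}\,m_k(\phi),
\end{equation}
where $\phi$ is an independent field. The action does not contain $\mu$, and ${\cal L}\to R$ as $\alpha\to0$. Since $\partial_\phi m_k=-km_{k-1}$, the derivative of the sum telescopes:
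\begin{equation}\label{phieq}
\frac{\partial{\cal L}}{\partial\phi}=\frac{\Phi''''(\phi)}6\,m_3(\phi),\qquad m_3(\phi)=z_3-3z_2\phi+3z_1\phi^2-\phi^3 .
\end{equation}

For $D\geq6$ we have ${\cal L}=a_0+a_1R+a_2L_2+a_3L_3$, with
\begin{eqnarray}\nonumber
a_0&=&\Phi-\phi\Phi'+\tfrac12\phi^2\Phi''-\tfrac16\phi^3\Phi''',\qquad a_1=\frac{\Phi'-\phi\Phi''+\frac12\phi^2\Phi'''}{D_2},\\
a_2&=&\frac{\Phi''-\phi\Phi'''}{2D_4},\qquad a_3=\frac{\Phi'''}{6D_6}.\label{ak}
\end{eqnarray}
Because $\partial L_k/\partial R^{\mu\nu}_{\rho\sigma}$ is divergence-free, the metric equation reads
\begin{equation}\label{fieldeq}
{\cal E}^\mu_\nu=\sum_{k=0}^3\left[-\frac{a_k}{2^{k+1}}\,\delta^{\mu\cdots}_{\nu\cdots}(R^{\cdot\cdot}_{\cdot\cdot})^k+\frac{k}{2^{k-1}}\,\delta^{\mu\rho\cdots}_{\nu\sigma\cdots}(R^{\cdot\cdot}_{\cdot\cdot})^{k-1}\nabla_\rho\nabla^\sigma a_k\right]=0,
\end{equation}
where the suppressed indices are contracted as in $L_k$. Equations (\ref{phieq}) and (\ref{fieldeq}) contain at most second derivatives of $g_{\mu\nu}$ and $\phi$, with no symmetry assumed.

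We return to any $D\geq5$. By (\ref{moments}), $\phi=\psi$ solves the scalar equation for \emph{every} metric (\ref{metric}), and then ${\cal L}=\langle\Phi\rangle$. As $\partial{\cal L}/\partial\phi$ vanishes there, we may substitute $\phi=\psi$ before varying the metric. The tensor ${\cal E}_{\mu\nu}$ is spherically symmetric, so symmetric variations determine it. Its two-dimensional part is therefore (\ref{Eab}), and its angular part follows from the Bianchi identity where $\nabla r\neq0$. The branch $\phi=\psi$ reproduces the whole spherical dynamics of the infinite tower, including the time-dependent one.

In vacuum, (\ref{Eab}) is equivalent to $2h'U_{ab}=-(n+1)h\gamma_{ab}$. For $h'\neq0$ this gives $\nabla_a\nabla_br\propto\gamma_{ab}$, so the two-dimensional dual of $\nabla_ar$ is a Killing vector. Where $f\equiv\nabla_ar\nabla^ar\neq0$, the two-dimensional metric is then $-fdt^2+dr^2/f$. With the identity $r\nabla_a\psi=2U_a^b\nabla_br$, the remaining equation integrates to
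\begin{equation}\label{hequation}
h(\psi)=\frac{\mu}{r^{D-1}} .
\end{equation}
Thus, for every $\mu>0$, the metric (\ref{Dym}) with $\phi=\psi$ solves all the field equations of (\ref{action}) at all $r>0$.

It remains to eliminate the scalar. On the solution (\ref{Dym}) one has $U_{ab}=u\gamma_{ab}$, with
\begin{equation}\label{uv}
u=\frac{r\psi'}2=-\frac{(n+1)h}{2h'}<0,\qquad v=3u+ru',\qquad \frac{ru'}u=(n+1)(\epsilon-1).
\end{equation}
Hence
\begin{equation}\label{signs}
\bar m_1=\frac{2u\,[D+(D-1)\epsilon]}{D_2}<0,\qquad \bar m_2=\frac{8u^2}{D_2}>0 .
\end{equation}
Since $m_3(\psi+s)=-s(s^2-3\bar m_1s+3\bar m_2)$, these signs imply that $\psi$ is a simple root and that the other two roots have smaller real parts. We therefore define $\phi$ as the largest real root,
\begin{equation}\label{Cardano}
\phi=z_1+\sum_\pm\left(\frac{c_3}2\pm\sqrt{\frac{c_3^2}4+c_2^3}\right)^{1/3},\qquad c_2=z_2-z_1^2,\quad c_3=z_3-3z_1z_2+2z_1^3 .
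\end{equation}
The cube roots are real when the square root is real, and principal otherwise.

Substituting (\ref{Cardano}) into (\ref{action}) gives a purely metric Lagrangian ${\cal L}_c(z_1,z_2,z_3)$. It is related to (\ref{action}) as $f(R)$ gravity is to its scalar-tensor form. By the implicit function theorem, ${\cal L}_c$ is analytic in a full neighborhood of every curvature tensor that occurs in (\ref{Dym}) at $0<r<\infty$. The Dymnikova black hole is its vacuum solution, and arbitrary nonspherical variations about it are well defined.

\section{Discussion}\label{sec:discussion}

The Lagrangian cannot be made regular at the limiting curvature $\psi=1/\alpha$, which is reached at $r=0$. Any Lagrangian with the reduction $\langle\Phi\rangle$ equals $\Phi(\psi)$ on spaces of constant curvature. By (\ref{ode}), $\Phi$ and $\Phi'$ cannot both stay bounded when $h$ diverges. The same holds for the regular models of \cite{BCH}.

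The cubic form has two further drawbacks: its roots merge at zero curvature, and the Birkhoff theorem holds only on the branch $\phi=\psi$. Both can be removed without changing the theory near the black hole.

Extend $\Phi$ and $h$ to $|\psi|<1/\alpha$ as odd functions. The extensions are smooth by flatness. Let $\Sigma$ be the set of points $z=(z_1,\dots,z_8)$ given by (\ref{zk}) with $(\psi,\bar m_1,\bar m_2)\in\mathbb R^3$. This parametrization is injective. Indeed, if $\psi\neq\tilde\psi$, there is a polynomial of degree at most five that equals $1+O((s-\psi)^3)$ near $\psi$ and $O((s-\tilde\psi)^3)$ near $\tilde\psi$, and its two brackets are $1$ and $0$. Once $\psi$ is known, $z_1$ and $z_2$ fix $\bar m_1$ and $\bar m_2$. The parametrization is also proper, because $\psi$ is a root of $m_3$. Hence $\Sigma$ is closed, $\psi$ is continuous on it, and the part $\Sigma_*$ with $|\psi|\geq1/\alpha$ is closed.

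Call a smooth function on an open subset of $\mathbb R^8\setminus\Sigma_*$ \emph{admissible} if it equals $\langle\Phi\rangle$ on $\Sigma$. We use the Malgrange-Mather division theorem \cite{GG}. It states that if a smooth function $p(s,z)$ is such that $p(s,z_*)$ has a zero of finite order $d$ at $s_*$, then near $(s_*,z_*)$ every smooth function has the form $q(s,z)p(s,z)+\sum_{j<d}b_j(z)s^j$, with smooth $q$ and $b_j$.

Take $z_*\in\Sigma\setminus\Sigma_*$ and $s_*=\psi(z_*)$, and divide $\Phi(s)-D_2s$ by $p=m_3(s)^3$, for which $d\leq9$. At nearby points of $\Sigma$ the product $qp$ has at least a triple zero at $s=\psi$, so $\langle qp\rangle=0$. Therefore
\begin{equation}\label{local}
F=R+\sum_{j<d}b_j(z)\,z_j
\end{equation}
is admissible near $z_*$. Denote by $F_0$ the function obtained at $z_*=0$. There the dividend has a vanishing Taylor series. The division of formal power series is unique, so all $b_j$, and with them $F_0-R$, are flat at $z=0$.

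Let $\Gamma\subset\Sigma$ be the curve traced by (\ref{Dym}) for $0<r<\infty$, which is the same for all $\mu$. The inequalities (\ref{signs}) are open conditions, so ${\cal L}_c$ is admissible near $\Gamma$. As $r\to\infty$, the curve tends to $0$, and the ratios $z_k/\psi^k$ tend to the point of $\Sigma$ with parameters $(1,-1,2-2/D)$.

Let $V$ be the cone generated from a small neighborhood of that point by the scalings $z_k\to c^kz_k$, $c>0$. In $V$ the root (\ref{Cardano}) is smooth, homogeneous and comparable with $\sum_k|z_k|^{1/k}$. Its derivatives grow at most as powers when $z\to0$. So, for small $z$ in $V$, the function ${\cal L}_c$ is admissible and ${\cal L}_c-R$ is flat at $0$. Choose a scale-invariant cutoff $\vartheta$, smooth for $z\neq0$, supported in $V$ and equal to $1$ on a smaller such cone. Then $F_0+\vartheta\,({\cal L}_c-F_0)$ is admissible in a ball around $0$. It differs from $R$ by a flat function and equals ${\cal L}_c$ near $\Gamma$.

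Finally, cover $\mathbb R^8\setminus\Sigma_*$ by this ball, a neighborhood of $\Gamma$ carrying ${\cal L}_c$, and open sets disjoint from $\Gamma\cup\{0\}$. On the latter use (\ref{local}), or simply $R$ if the set does not meet $\Sigma$. A partition of unity glues these functions into one admissible function ${\cal L}_\infty$.

We have obtained, for every $D\geq5$, a metric Lagrangian that is $C^\infty$ at all curvature tensors with $z\notin\Sigma_*$ and coincides with ${\cal L}_c$ near the black hole. Its Taylor series at zero curvature is exactly $R$, so it is nonperturbative in the sense anticipated in \cite{KZ}. All its spherical vacuum solutions with $\nabla_ar\nabla^ar\neq0$ obey (\ref{hequation}). They are flat space, the metrics (\ref{Dym}), and their negative-mass counterparts $\psi\to-\psi$, all with bounded curvature. We do not claim that ${\cal L}_\infty$ has a second-order formulation away from $\Gamma$.

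\section{Gravitational perturbations}\label{sec:perturbations}

From now on $D\geq6$. We expand the perturbations in unit-normalized tensor, vector and scalar harmonics \cite{KI} with $\ell\geq2$, and define
\begin{equation}\label{defs}
\lambda=\ell(\ell+n-1),\qquad \kappa=\lambda-n,\qquad T=r^{n-1}h',\qquad \eta=-\frac{2\Phi''''(\psi)\,\psi'^2}{D_4}.
\end{equation}
The gauges used below are fixed completely, so they may be imposed in the action \cite{Motohashi}. The sign $\simeq$ means equality up to total derivatives.

In the linearization of (\ref{fieldeq}), second derivatives of $p_{\mu\nu}=\delta g_{\mu\nu}$ come only from the Riemann tensors. The corresponding part of the quadratic Lagrangian is
\begin{equation}\label{principal}
\tfrac14{\cal M}^{\mu\rho\tau}_{\nu\sigma\omega}\nabla_\mu p^\sigma_\rho\,\nabla^\nu p^\omega_\tau .
\end{equation}
In the static orthonormal frame, the background curvature and $\nabla\nabla a_k$ are diagonal. So ${\cal M}$ is the generalized Kronecker symbol times a weight ${\cal M}_S$, which depends on the triple of directions $S=\{\mu,\rho,\tau\}$ and equals $1$ in Einstein's theory. Differentiating $-{\cal E}^\mu_\mu$ (no sum) with respect to the sectional curvature of the $\rho\tau$ plane gives
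\begin{equation}
{\cal M}_S=a_1+2a_2L_1[S]+3a_3L_2[S]-\sum_{\sigma\notin S}\left(4\nabla_\sigma\nabla^\sigma a_2+12L_1[S\sigma]\,\nabla_\sigma\nabla^\sigma a_3\right),
\end{equation}
where $L_k[S]$ is $L_k$ with the directions in $S$ omitted.

Let $N_k[S]$ be the same expression built from the tensor (\ref{N}). Using (\ref{ode}), (\ref{ak}) and $da_2=-3(n-2)(n-3)\phi\,da_3$, we find
\begin{eqnarray}\nonumber
{\cal M}_S&=&h'+\frac{h''N_1[S]}{(n-1)(n-2)}+3a_3N_2[S]\\
&&-12\sum_{\sigma\notin S}\Big(N_1[S\sigma]\,\nabla_\sigma\nabla^\sigma a_3-(n-2)(n-3)\nabla_\sigma a_3\nabla^\sigma\psi\Big).
\end{eqnarray}
Suppose that $q$ angular directions remain. Then $(N_1,N_2)$ equals $(2v+4qu,\,8q(q-1)u^2)$, $(2qu,0)$ or $(0,0)$ when both, one or neither of the directions $t,r$ remain. The Hessian of a function $a(r)$ has the $t$, $r$ and angular entries $f'a'/2$, $fa''+f'a'/2$ and $fa'/r$. We also have $(n-4)\Phi'''=D_3h'''+2\psi\Phi''''$ and $\eta=-12(n-2)(n-3)\psi'a_3'$. Together these give
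\begin{subequations}\label{weights}
\begin{eqnarray}
{\cal M}_{tri}&=&h',\qquad {\cal M}_{tij}\equiv A=\frac{T'}{(n-1)r^{n-2}},\qquad {\cal M}_{rij}\equiv B=A+f\eta,\\
{\cal M}_{ijk}&\equiv&C=\frac{T''}{(n-1)(n-2)r^{n-3}}+\frac{r(f\eta)'+[(n-1)f-1]\,\eta}{n-2}.
\end{eqnarray}
\end{subequations}

\emph{Tensor type.} Here $p_{ij}=r^2H(t,r)Y_{ij}$ and $\delta\phi=0$. A constant $H$ changes only the intrinsic curvature of the sphere, whose mixed Einstein tensor varies by $\lambda HY^i_j/2$. This fixes the term without derivatives, and (\ref{principal}) fixes the others:
\begin{equation}\label{LT}
L_T\simeq\frac{r^n}4\left[\frac Af\dot H^2-BfH'^2-\frac{\lambda C}{r^2}H^2\right].
\end{equation}

\emph{Vector type.} Here $p_{ai}=r^2{\cal A}_aY_i$, $p_{ij}=0$ and $\delta\phi=0$. The equations are of second order, so the Lagrangian is affine in $\kappa$, with the slope given by (\ref{principal}). At $\kappa=0$ the harmonic is a Killing vector, and the action must be invariant under ${\cal A}_a\to{\cal A}_a+\partial_a\xi$. A self-adjoint operator of order at most one on two-dimensional one-forms that annihilates all gradients is zero. Hence only the Maxwell term survives at $\kappa=0$, and
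\begin{equation}
L_V\simeq\frac{r^n}2\left[r^2h'(\dot{\cal A}_r-{\cal A}_t')^2+\kappa\left(\frac Af{\cal A}_t^2-Bf{\cal A}_r^2\right)\right].
\end{equation}
For $\Pi=r^{n+2}h'(\dot{\cal A}_r-{\cal A}_t')$ the field equations are $\Pi'=-\kappa r^nA{\cal A}_t/f$ and $\dot\Pi=-\kappa r^nBf{\cal A}_r$. Therefore
\begin{equation}\label{masterV}
\frac{\ddot\Pi}{r^nBf}-\left(\frac{f\,\Pi'}{r^nA}\right)'+\frac{\kappa\,\Pi}{r^{n+2}h'}=0 .
\end{equation}

\emph{Scalar type.} In the Regge-Wheeler gauge the perturbations of $\gamma_{ab}$, $r$ and $\phi$ are $p_{ab}Y$, $r\zeta Y$ and $\delta\phi\,Y$. In the variation of $m_3$, the two factors of $N$ use up all the two-dimensional indices. Thus $\delta m_3=3\bar m_2(\delta{\cal K}-\delta\phi)$, where ${\cal K}=R^{ij}_{ij}/[n(n-1)]$. The Gauss equation gives
\begin{equation}
\delta{\cal K}=\delta\psi+\frac{2\lambda\zeta}{nr^2},\qquad r^2\delta\psi=fp^r_r-2\zeta-2rf\zeta' .
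\end{equation}
By (\ref{phieq}), the terms containing $\delta\phi$ are $\frac14r^n\Phi''''\bar m_2(2\delta\phi\,\delta{\cal K}-\delta\phi^2)$. On $\delta\phi=\delta{\cal K}$ they become $-\frac14n(n-1)r^{n+2}\eta\,\delta{\cal K}^2$.

The other terms are affine in $\lambda$, with the slope given by (\ref{principal}). At $\lambda=0$ the total must be the quadratic part $L_{\rm sph}$ of the reduced Lagrangian. Consequently,
\begin{eqnarray}\nonumber
L_S&\simeq&L_{\rm sph}+\lambda r^{n-2}\Big[\frac{h'}2(p^t_tp^r_r+p_{tr}^2)+(n-1)\zeta(Ap^t_t+Bp^r_r)\\
&&+(n-1)(n-2)C\zeta^2-(n-1)\eta\Big(r^2\zeta\,\delta\psi+\frac\lambda n\zeta^2\Big)\Big].
\end{eqnarray}
After (\ref{weights}) is inserted, all the terms with $\eta$ combine into
$$\lambda(n-1)(r^{n-1}f\eta\zeta^2)'-\lambda Q\zeta^2,\qquad Q\equiv\frac{n-1}{n}\,\kappa\,r^{n-2}\eta .$$

For $\zeta=0$, linearizing (\ref{Eab}) gives $L_{\rm sph}\simeq\frac n2p^a_a\,\partial_r\delta\mu+np_{tr}\,\partial_t\delta\mu/f$, where $\delta\mu=Tfp^r_r$ is the variation of $r^{n+1}h$. The dependence on $\zeta$ is restored by the radial diffeomorphism $r\zeta\,\partial_r$. In terms of
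\begin{equation}\label{M}
M\equiv\frac{nT}\lambda\left[fp^r_r+rf'\zeta-2f(r\zeta)'\right]
\end{equation}
we obtain
\begin{eqnarray}\nonumber
\frac{L_S}\lambda&\simeq&\left[\frac{p^a_a}2-(r\zeta)'\right]M'+\left(p_{tr}-\frac{r\dot\zeta}f\right)\frac{\dot M}f\\
&&+\frac T{2r}(p^t_tp^r_r+p_{tr}^2)+T'\zeta p^a_a+(rT''-Q)\zeta^2 .
\end{eqnarray}
The component $p^t_t$ is a Lagrange multiplier and imposes $Tp^r_r=-r(M'+2T'\zeta)$. The component $p_{tr}$ is auxiliary and equals $-r\dot M/(Tf)$. We introduce the master variable $P=M+2T\zeta$ and drop the term $[(rT)'\zeta^2]'$, which leaves
\begin{equation}\label{LSmid}
\frac{L_S}\lambda\simeq-\frac{r\dot M\dot P}{2Tf^2}-\frac{rP'^2}{2T}+P'(r\zeta'-\zeta)-Q\zeta^2 .
\end{equation}

With the constraint, (\ref{M}) becomes algebraic in $\zeta$:
\begin{equation}\label{zeta}
\zeta=\frac w2(\lambda P+nrfP'),\qquad \frac1w\equiv T\left(\lambda-nf+\frac n2rf'\right)=\kappa T+\frac{n(n+1)}2\mu .
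\end{equation}
The last equality follows from (\ref{uv}) and (\ref{hequation}). The first term of (\ref{LSmid}) now equals $\frac n4w\,(r^2\dot P^2/f)'$, and integration by parts gives
$$P'(r\zeta'-\zeta)\simeq\left(\frac r{2T}+\frac n4r^2fw'\right)P'^2-\frac\lambda4rw''P^2 .$$
Hence
\begin{equation}\label{LS}
L_S\simeq\frac\lambda4\left[-nr^2w'\left(\frac{\dot P^2}f-fP'^2\right)-\lambda rw''P^2-Qw^2(\lambda P+nrfP')^2\right].
\end{equation}

Each sector is thus described by one master field, as in General Relativity. The derivation applies to any smooth $h$ with $h'>0$. As a check, set $\eta=0$, $T=r$ and $n=2$. Then (\ref{masterV}) and (\ref{LS}) give the Regge-Wheeler equation for $\Pi/r$ and the Zerilli equation for $rwP$.

\section{Stability of perturbations}\label{sec:stability}

The last term of (\ref{LS}) contributes to $\omega^2$ at order $\ell^4$. It dominates at high $\ell$ however small $\alpha$ is, so stability does not follow from that of the Tangherlini solution. We now show that all three sectors have positive energy for $r>r_0$ if the event horizon radius satisfies
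\begin{equation}\label{bound}
r_0^2\geq(D+11)\,\alpha .
\end{equation}

We set $\alpha=1$ and $y=1-f$. At the horizon $r_0^2=x_0/(1-e^{-x_0})<x_0+1$. In the exterior we therefore have $x\geq x_0>n+12\geq16$ and $x_0/x\leq y\leq1$. From (\ref{hprime}),
\begin{equation}
\tau\equiv\frac{rT'}T=n-1-(n+1)\epsilon,\qquad \frac{rT''}{T'}=\tau-1+\beta,\qquad \beta\equiv\frac{(n+1)^2\epsilon\,(x+\epsilon-2)}{\tau}.
\end{equation}
The quantity $(n+1)x^2\epsilon$ decreases with $x$, and also with $n$ along $x=n+12$. It is thus bounded by its value at $n=4$, $x=16$, which is less than $0.04$. It follows that $\tau>n-1.001$ and $(n+1)/\tau<2$, so that $\beta>0$ and
\begin{equation}\label{Delta}
\Delta\equiv(n+1)\epsilon+\beta<2(n+1)x\epsilon<\frac1x<y .
\end{equation}
In particular, $A>0$ and $w'<0$. Since $x/(e^x-1)<\epsilon$ for all $x>0$, we also have
\begin{equation}\label{fprime}
\tau y<rf'=\left[n-1-\frac{(n+1)x}{e^x-1}\right]y<(n-1)y .
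\end{equation}

Next we determine the sign of $\eta$. Differentiating (\ref{ode}) four times and using flatness at $\psi=0$, we find
\begin{equation}
\eta=\frac{K\psi'^2}{n-1},\qquad K=\psi^{D/2-4}\int_0^\psi h''''(s)\,s^{3-D/2}ds .
\end{equation}
With $d/d\psi=-x^2h'\,d/dx$, equation (\ref{hprime}) gives
\begin{equation}
h''''=x^5e^{-x}h'^5\left[(x-2)(x-6)+10(x-3)\epsilon+15\epsilon^2\right],
\end{equation}
so that $0<h''''<x^7e^{-x}$ for $x\geq16$. Hence $\eta>0$, $B>0$ and $Q>0$. All the coefficients of the vector equation (\ref{masterV}) are positive.

For the tensor type we need $C>0$. For $\tilde x\geq x$ one has $\psi(x)/\psi(\tilde x)\leq\tilde x/x\leq e^{(\tilde x-x)/x}$. Since $x>D+4$, this gives
$$\psi K\leq x^5\int_x^\infty\left(\frac{\tilde x}x\right)^{D/2+2}e^{-\tilde x}d\tilde x\leq2x^5e^{-x}.$$
We also have $\psi\,dK/d\psi=h''''+(D/2-4)K$, together with $-(n+1)<r\psi'/\psi<0$, $r\psi''/\psi'>-D$ and $\psi<1/x$. Using $0\leq f<1$ and $f'>0$ in (\ref{weights}), we obtain
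\begin{eqnarray}\nonumber
\frac{T''}{r^{n-3}}-(n-1)(n-2)C&\leq&\psi'^2\left[(n+1)\left(h''''+\frac D2K\right)+(2D+1)K\right]\\\nonumber
&\leq&\frac{(n+1)^2x^4e^{-x}}{r^2}\left[(n+1)(x+D)+4D+2\right]\\
&\leq&\frac{2(n+1)^3x^5e^{-x}}{r^2}\leq\frac{2(n+1)^3(n+12)^4}{e^{n+12}}<2 .
\end{eqnarray}
The last fraction decreases with $n$ and is below $1.85$ at $n=4$. On the other hand, $T''/r^{n-3}=h'\tau(\tau-1+\beta)>5$. Hence $C>0$.

For the scalar type $w''$ need not be positive, and we use an $S$-deformation \cite{IK}:
\begin{equation}
-nr^2fw'P'^2+\lambda rw''P^2\simeq-w'\left[nf(rP'+\ell P)^2+\ell JP^2\right],
\end{equation}
where
$$J=(\ell-1+ny)(2\tau\theta-\tau+1-\beta)+n\left[rf'-(\ell-1)f\right],\qquad \theta=\frac{\kappa}{\kappa+n(y+rf'/2)} .$$
By (\ref{fprime}), $0<y+rf'/2<(n+1)y/2$. Since $\kappa=(\ell-1)(\ell+n)$, this implies $(\ell-1+ny)\,\theta\geq\ell-1$. Using $rf'>\tau y$ and (\ref{Delta}), we arrive at
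\begin{equation}
J\geq(\ell-1)(ny-\Delta)+ny(1-\beta)>0 .
\end{equation}

In each sector the kinetic coefficient is therefore positive, and the spatial operator is symmetric and positive on compactly supported functions. Its Friedrichs extension has $\omega^2\geq0$, which is the usual criterion of linear stability \cite{IK}. Under the condition (\ref{bound}), the black hole has no exponentially growing gravitational mode with $\ell\geq2$, in any $D\geq6$.

Some lower bound on $r_0$ is necessary for positivity of the energy. The inequality (\ref{fprime}) holds for all $x>0$, and at a degenerate horizon it gives $\tau<0$. For nearly extremal black holes the kinetic term in (\ref{LT}) therefore has the wrong sign just outside the horizon.

\section{Conclusions}

Our results are the following.
\begin{itemize}
\item For $D\geq5$, the cubic action (\ref{action}) reproduces the spherical dynamics of quasi-topological gravity with any smooth characteristic function. This includes the Dymnikova black hole and the regular black holes of \cite{BCH}. For $D\geq6$ its field equations are of second order on all backgrounds.
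\item The Dymnikova metric of any mass is a vacuum solution of the metric Lagrangian given by (\ref{Phi}), (\ref{action}) and (\ref{Cardano}), which is analytic around the solution at every $r>0$. This Lagrangian has a completion that is smooth outside the limiting-curvature set $\Sigma_*$ and obeys the Birkhoff theorem.
\item For $D\geq6$ the gravitational perturbations are governed by (\ref{LT}), (\ref{masterV}) and (\ref{LS}). The exterior is linearly stable for all $\ell\geq2$ when $r_0^2\geq(D+11)\alpha$, whereas nearly extremal black holes have a ghost near the horizon.
\end{itemize}

The construction does not cover $D=4$. For $D=5$ the density $z_3$ is not of the Lovelock type, so neither the second-order property on general backgrounds nor the stability proof extends to that case. The bound (\ref{bound}) is sufficient, and we have not determined the exact threshold.

We have also not studied the inner horizon or the nonlinear initial value problem. The field $\phi$ does not propagate on the black-hole background, but it may do so on less symmetric ones, so strong coupling remains an open question. The master equations obtained here make it possible to compute the gravitational quasinormal modes and to compare them with the test-field spectra of \cite{KZ}.

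\end{document}
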